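\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rp}[1]{\mathbb{RP}^{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\Kh}{\widetilde{\mathit{Kh}}}
\newcommand{\CKh}{\widetilde{\mathit{CKh}}}
\newcommand{\vp}{\overline{v}_+}
\newcommand{\vm}{\overline{v}_-}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tors}{Tors}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for Khovanov-type homologies in $\mathbb{RP}^3$]
{Short proofs for the Khovanov-type homologies of null homologous links in $\mathbb{RP}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen attached to each dyad $\alpha=(V_0,V_1,f,g)$ a homology theory for null
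homologous links in $\mathbb{RP}^3$, and related one of these theories to
Heegaard Floer homology by a spectral sequence. We give short proofs of both
results. Invariance comes from a state sum for surfaces and a parity formula.
The Floer maps special to $\mathbb{RP}^3$ are determined by a rank count, the
grading and the deck transformation. They contain a term absent from the
original computation, which we absorb by refining the filtration.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology over $\F=\F_2$ was defined for links in $\rp3$ by Asaeda,
Przytycki and Sikora \cite{APS}, using diagrams in $\rp2$. In such a diagram,
changing one smoothing may turn one circle into one circle, and their theory
assigns the zero map to this $1\to1$ bifurcation. In \cite{C1}, Chen found other
choices for null homologous links. They are indexed by \textbf{dyads}
$\alpha=(V_0,V_1,f,g)$, where $V_0,V_1$ are graded $\F$-vector spaces and
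$f\colon V_0\to V_1$, $g\colon V_1\to V_0$ have degree $-1$ and satisfy $fg=0$,
$gf=0$. We reprove the two main theorems of that paper about the resulting
complex $\CKh^\alpha(L)$ and its homology $\Kh^\alpha(L)$.

\begin{theorem}\label{thm:inv}
For every dyad $\alpha$, the bigraded homotopy type of $\CKh^\alpha(L)$, and
hence $\Kh^\alpha(L)$, depends only on the isotopy class of the oriented null
homologous link $L\subset\rp3$.
\end{theorem}

The proof in \cite{C1} goes through the two-crossing diagrams in $\rp2$ to show
that the differential squares to zero, checks independence of a marked point
case by case, and then adapts the classical arguments for the Reidemeister moves.
Here we regard a dyad as a module over $\F[t]/(t^2)$. One formula assigns a map
to every surface, orientable or not, and makes both functoriality and Bar-Natan's
local relations evident. The choice between $V_0$ and $V_1$ turns out to be the
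parity of the quantum grading, so it needs no further attention.

The second theorem concerns the dyad $\alpha_{HF}=(W,\overline V,f,g)$. Here $W$
has basis $a,b,c,d$ in degrees $1,0,0,-1$, the space $\overline V$ has basis
$\overline v_\pm$ in degrees $\pm1$, and
\[
f(a)=f(d)=0,\qquad f(b)=f(c)=\vm,\qquad g(\vp)=b+c,\qquad g(\vm)=0 .
\]

\begin{theorem}\label{thm:ss}
Let $L\subset\rp3$ be an oriented null homologous link, with mirror $m(L)$ and
even branched double cover $\Sigma_0(\rp3,L)$. Then $\Kh^{\alpha_{HF}}(m(L))$ is
the $E^2$ page of a spectral sequence converging to $\HF(\Sigma_0(\rp3,L);\F)$.
\end{theorem}

As in \cite{C1}, we start from the surgery cube of Ozsv\'ath and Szab\'o
\cite{OS05}, and the task is to compute the maps of the $1\to1$ bifurcations. We
do so without Kirby diagrams, framings or linking matrices. The exact triangle
shows that the maps are nonzero, and then the grading and the deck transformation
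leave one possibility.

Our answer differs from that of \cite[Section 3.3]{C1} in one respect. If the
bifurcating circle is not the marked one, the Floer map has an additional term.
The spectral sequence in Theorem \ref{thm:ss} therefore comes from a slight
refinement of the cube filtration. A six-crossing example shows that this is
necessary: the $E^2$ page of the cube filtration itself can be smaller than
$\Kh^{\alpha_{HF}}(m(L))$.

Several of the ideas below come from earlier work. Applying an unoriented TQFT to
Bar-Natan's complex \cite{BN} is the method of Turaev and Turner \cite{TT}. Our
TQFT belongs to their family, although we construct it directly and do not use
their classification. Its diagonal basis goes back to Lee \cite{Lee} and Turner
\cite{T}, and its specialization $t=1$ underlies \cite{C2}. Ren and Yang
\cite{RY} use Bar-Natan's formalism to study functoriality in $\rp3$. The model
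of the reduced complex without a marked point is from \cite{Sh,ORS}. The relation
between the two checkerboard colors and the two parities of the quantum grading
also appears in \cite{BS}. Finding edge maps from the exact triangle follows
\cite[Section 6]{OS05}.

Section \ref{sec:kh} recalls the complex and proves Theorem \ref{thm:inv}.
Section \ref{sec:covers} describes the covers, Section \ref{sec:input} lists the
facts we quote from Heegaard Floer theory, and Section \ref{sec:d1} proves
Theorem \ref{thm:ss}. The example, which the proofs do not need, is in Section
\ref{sec:example}. Only definitions are taken from \cite{C1}.

\section{Construction of the homology}\label{sec:kh}

All links are nonempty, oriented and null homologous. We view
$\rp3\setminus\{*\}$ as an interval bundle over $\rp2$, and write $L$ both for a
link and for a diagram of it. Let $\ell$ be the number of components and
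$n=n_++n_-$ the number of crossings, of which $n_+$ are positive.

\subsection{The cube of smoothings}

A state $s\in\{0,1\}^n$ with $|s|$ entries equal to $1$ gives a smoothing $L_s$
with $k_s$ circles. These circles sum to zero in $H_1(\rp2)$, and at most one is
essential, since any two essential circles meet. Hence each of them bounds a
unique disk in $\rp2$.

For $P\in\rp2$ away from $L$ and its crossings, let $C_P$ be the circle formed by
$*$ and the fiber over $P$. Moving $P$ across an arc of $L$ changes the parity of
$\lk(L,C_P)$. Choose $P$ so that this number is even. The \textbf{encircling
number} $e_s\in\{0,1\}$ is the parity of the number of circles of $L_s$ whose
disks contain $P$. We call $s$ even or odd accordingly.

\begin{lemma}\label{lem:parity}
For every state, $e_s\equiv k_s+|s|+n_++\ell \pmod 2$.
\end{lemma}

\begin{proof}
As $L$ is null homologous, it has a checkerboard coloring with $P$ white. Let
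$B_s$ be the black surface of $L_s$. The region outside all the disks is a
punctured $\rp2$, and it is black exactly when $e_s=1$. All other regions are
planar. Since $B_s$ has $k_s$ boundary circles, $\chi(B_s)\equiv k_s+e_s$.
Changing one smoothing adds a band to $B_s$ or removes one, so the parity of
$e_s+k_s+|s|$ does not depend on $s$.

Evaluate it at the oriented smoothing $o$, where $|o|=n_-$. Seifert's algorithm
pushes the $k_o$ disks apart along the fibers and joins them by $n$ bands, giving
an oriented surface $F$ with boundary $L$. Thus
$e_o\equiv F\cdot C_P\equiv0$ and $k_o-n=\chi(F)\equiv\ell$.
\end{proof}

In particular, $e_s$ does not depend on $P$. It is unchanged along an edge of the
cube that merges or splits circles, and it changes along a $1\to1$ edge.

\subsection{The differential}

Let $V=\langle v_+,v_-\rangle$ with $\deg v_\pm=\pm1$. For a closed $1$-manifold
$\Gamma$ with $k$ circles, identify $V^{\otimes k}$ with
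\[
U(\Gamma)=\F[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2),
\]
where $v_+=1$ and $v_-=x_i$ on the $i$th circle. Khovanov's merge map $m$
identifies two variables. His split map $\Delta$, producing circles $i$ and $j$,
replaces the old variable by $x_i$ and multiplies by $x_i+x_j$.

Let $A(\Gamma)\subset U(\Gamma)$ be the unital subalgebra generated by the sums
$x_i+x_j$, with its grading shifted down by one. Both $m$ and $\Delta$ preserve
these subalgebras. For any circle $i$, the change to the variables $x_i$ and
$x_i+x_j$ $(j\ne i)$ shows that
\begin{equation}\label{eq:split}
U(\Gamma)=A(\Gamma)\oplus x_iA(\Gamma),\qquad A(\Gamma)\cong U(\Gamma)/(x_i).
\end{equation}
Write $U_s=U(L_s)$ and $A_s=A(L_s)$. A $1\to1$ edge identifies the circles at its
two ends, and hence these algebras.

\begin{definition}
Put $\CKh^\alpha(L)=\bigoplus_s V_{e_s}\otimes A_s$, where the summand of $s$ has
homological degree $|s|-n_-$ and its quantum grading is shifted by
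$|s|+n_+-2n_-$. The differential $\partial$ is the sum of the edge maps. These
are $\id\otimes m$ for a merge, $\id\otimes\Delta$ for a split, and
$f\otimes\id$ or $g\otimes\id$ for a $1\to1$ edge.
\end{definition}

The definition in \cite{C1} uses a marked point $M\in L$ and has
$U_s/(x_M)=V^{\otimes(k_s-1)}$ in place of $A_s$, where $x_M$ is the variable of
the marked circle. The isomorphisms \eqref{eq:split} commute with all edge maps.
So the two definitions agree, wherever $M$ lies.

Let $R=\F[t]/(t^2)$ with $\deg t=-1$. Over $\F$, \textbf{Bar-Natan's relations}
say that a cobordism with a sphere or torus component is zero, and that
$S_{12}+S_{34}=S_{13}+S_{24}$. Here $S$ is a cobordism with four marked disks,
and $S_{ij}$ is obtained by replacing disks $i$ and $j$ with a tube.

\begin{lemma}\label{lem:tqft}
The assignment $\Gamma\mapsto R\otimes A(\Gamma)$ extends to a functor
$\mathcal A$ from cobordisms of closed $1$-manifolds, orientable or not, to
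$R$-modules. It satisfies Bar-Natan's relations, and $\mathcal A(S)$ has degree
$\chi(S)$. Merging, splitting and $1\to1$ saddles act by $m$, $\Delta$ and $t$.
\end{lemma}

\begin{proof}
A \textbf{labeling} of a manifold is a locally constant function to $\F$. Let
$Z(\Gamma)$ be the free $\F[t^{\pm1}]$-module with a generator $[\varphi]$ of
degree $0$ for each labeling $\varphi$ of $\Gamma$. For a cobordism $S$ from
$\Gamma$ to $\Gamma'$, put
\[
Z(S)[\varphi]=t^{-\chi(S)}\sum_{\psi|_\Gamma=\varphi}[\psi|_{\Gamma'}],
\]
where $\psi$ runs over labelings of $S$. Labelings glue and $\chi$ is additive,
so $Z$ is a functor taking disjoint unions to tensor products. A closed component
contributes a factor $2=0$. The four surfaces $S_{ij}$ have equal Euler
characteristics, and a labeling $\psi$ of $S$, with values $\psi_i$ on the disks,
is counted in $Z(S_{ij})$ with coefficient $1+\psi_i+\psi_j$. This gives the last
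relation.

On one circle, take the basis $v_+=t^{-1}([0]+[1])$, $v_-=t[0]$. A birth creates
$v_+$, a death takes the coefficient of $v_-$, and a $1\to1$ saddle multiplies by
$t$. A merge has unit $v_+$ and sends $v_-\otimes v_-$ to $t^2v_-$. A split is
\[
v_+\mapsto v_+\otimes v_-+v_-\otimes v_++t^2v_+\otimes v_+,\qquad
v_-\mapsto v_-\otimes v_- .
\]
Every cobordism is a composite of births, deaths and saddles. So we may restrict
$Z$ to the $\F[t]$-span of the tensor products of the $v_\pm$, and then set
$t^2=0$. This gives a functor $\Gamma\mapsto R\otimes U(\Gamma)$ with the stated
saddle maps.

Births and saddles clearly preserve $R\otimes A$. So does the death of a circle
$i$. There is nothing to check if no circle remains. If a circle $j$ remains, an
element of $A(\Gamma)$ has the form $\xi+(x_i+x_j)\eta$ with
$\xi,\eta\in A(\Gamma')$, and it is sent to $\eta$.
\end{proof}

Apply $\mathcal A$ to the cube of smoothings, with the same grading shifts as
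before. The two paths around a square give the same surface, so we obtain a
complex $C(L)=\bigoplus_sR\otimes A_s$ of graded $R$-modules. A dyad makes
$N=V_0\oplus V_1$ a graded $R$-module, with $t$ acting by $f$ on $V_0$ and by $g$
on $V_1$.

\begin{proposition}\label{prop:recover}
$\CKh^\alpha(L)$ is the subcomplex of $N\otimes_RC(L)$ spanned by the elements
\begin{equation}\label{eq:span}
y\otimes z,\qquad y\in V_i,\quad z\in C(L)\text{ of quantum degree }
\equiv i+\ell+1 \pmod 2 .
\end{equation}
In particular $\partial^2=0$.
\end{proposition}

\begin{proof}
We have $N\otimes_RC(L)=\bigoplus_sN\otimes A_s$. After the shift, all degrees in
$A_s$ have the parity of $k_s-1+|s|+n_+$, which is that of $e_s+\ell+1$ by Lemma
\ref{lem:parity}. Moving a factor $t$ from $z$ to $y$ changes both $i$ and the
parity of $\deg z$. Hence \eqref{eq:span} spans
$\bigoplus_sV_{e_s}\otimes A_s$. On this subspace the edge maps $m$, $\Delta$ and
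$t$ are those defining $\partial$.
\end{proof}

\subsection{Invariance of the homology}

We quote two classical results. First, diagrams of isotopic links in $\rp3$ are
related by isotopies of $\rp2$ and the three Reidemeister moves performed in
disks \cite{D}. (The two extra moves of the disk model of $\rp2$ are isotopies.)
Second, regard the cube of a tangle diagram in a disk as a formal complex of
crossingless tangles and cobordisms, modulo Bar-Natan's relations and with the
shifts above. Give a cobordism $S$ between tangles with $2p$ endpoints the degree
$\chi(S)-p$. Then a Reidemeister move changes this complex by a homotopy
equivalence of degree zero \cite[Theorems 1 and 3]{BN}.

\begin{proof}[Proof of Theorem \ref{thm:inv}]
An isotopy of $\rp2$ does not change the complex. Suppose that $L$ and $L'$
differ by a Reidemeister move in a disk. For each smoothing of the crossings
outside the disk, close up tangles with that smoothing, close up cobordisms with
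its product cobordism, and apply $\mathcal A$. By Lemma \ref{lem:tqft}, this is a
degree-preserving functor that respects Bar-Natan's relations. Saddles outside
the disk commute with cobordisms inside it. So Bar-Natan's maps and homotopies
assemble to an $R$-linear homotopy equivalence $C(L)\simeq C(L')$ preserving the
quantum grading. After tensoring with $N$, all these maps and homotopies preserve
condition \eqref{eq:span}. They therefore restrict to a homotopy equivalence
$\CKh^\alpha(L)\simeq\CKh^\alpha(L')$.
\end{proof}

\section{Heegaard Floer homology of the even branched double cover}

The first homology of a link complement in $\rp3$ is generated by the meridians
and $C_P$, so a branched double cover is determined by its monodromy along $C_P$.
The \textbf{even cover} $\Sigma_0(\rp3,L)$ is the one in which $C_P$ lifts to two
circles. Its monodromy is $\lk(L,\cdot)$ mod $2$.

In this section, states and smoothings $L_s$ refer to the diagram $m(L)$ obtained
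by switching all crossings. It has the same Seifert circles as $L$, so we may use
the same point $P$.

\subsection{The covers of the smoothings}\label{sec:covers}

Push the disks bounded by the circles of $L_s$ along the fibers to obtain
disjoint disks $D_i$. Let $\pi\colon Y_s\to\rp3$ be the double cover branched
along $L_s$ with monodromy
\[
\gamma\longmapsto \sum_i\gamma\cdot D_i+e_s[\gamma]\pmod 2,
\qquad [\gamma]\in H_1(\rp3)=\mathbb Z/2 .
\]
This vanishes on $C_P$, so $Y_s$ agrees with $\Sigma_0(\rp3,L)$ away from small
balls around the crossings.

Away from the $D_i$, the cover $Y_s$ agrees with the unbranched cover
$\rp3\sqcup\rp3$ if $s$ is even, and with $S^3$ if $s$ is odd. Over a ball around
each $D_i$ lies a tube $S^2\times I$. Thus
\begin{equation}\label{eq:Ys}
Y_s\cong Q_{e_s}\,\#\,(S^1\times S^2)^{\#(k_s-1)},\qquad
Q_0=\rp3\#\rp3,\quad Q_1=S^1\times S^2 .
\end{equation}
For a loop $\gamma\subset Y_s$ missing the branch locus, put
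\[
x(\gamma)=\sum_i\lk(\pi\gamma,\partial D_i)\,x_i\in U_s .
\]
The coefficient of $x_i$ counts the passages of $\gamma$ through the $i$th tube.
Hence $x$ identifies $(H_1(Y_s)/\Tors)\otimes\F$ with the space of all linear
forms if $s$ is odd, and with the sums of evenly many variables if $s$ is even.
The exterior algebra of this space is accordingly $U_s$ or $A_s$.

\subsection{Input from Heegaard Floer homology}\label{sec:input}

We use the following standard facts, with coefficients in $\F$.

\begin{enumerate}
\item[(H1)] A lens space has one generator in each $\mathrm{Spin}^c$ structure.
For $\rp3$ the degrees are $\pm\frac14$. The group $\HF(S^1\times S^2)$ has two
generators, of degrees $\pm\frac12$, both in the torsion structure, and a
generator of $H_1$ takes the upper one to the lower one. The K\"unneth formula
for connected sums respects $\mathrm{Spin}^c$ structures, degrees and the action
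of $H_1/\Tors$. A $2$-handle attached to one summand acts as the identity on the
other factor \cite{OS03,OS04,OS06}.

\item[(H2)] The map of a cobordism $T$ is a sum over $\mathrm{Spin}^c$ structures
$\mathfrak s$ of diffeomorphism invariants of $(T,\mathfrak s)$. If $\mathfrak s$
is torsion on the boundary, its summand has degree
$(c_1(\mathfrak s)^2-2\chi(T)-3\operatorname{sign}(T))/4$ \cite{OS06}. The map
intertwines the actions of loops in the two ends that are homologous in $T$
\cite[Theorem 3.6]{HN}.

\item[(H3)] Consider double covers of $S^3$ branched along crossingless diagrams.
A merge takes the generator of top degree to the generator of top degree. A split
into circles $i$ and $j$ takes it to $\gamma$ times the top generator, where
$\gamma$ is the lift of an arc from $i$ to $j$
\cite[Propositions 6.1 and 6.2]{OS05}. In our notation, $x(\gamma)=x_i+x_j$.

\item[(H4)] Over a ball around a crossing lies a solid torus, and the crossing
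and its two smoothings give a surgery triad. (The proof of
\cite[Proposition 2.1]{OS05} is local.) The link surgery theorem
\cite[Theorem 4.1 and its proof]{OS05}, valid in any closed oriented
$3$-manifold, then gives a complex filtered by the cube whose homology is
$\HF(\Sigma_0(\rp3,L))$. After canceling the differential within each vertex,
this complex has the form
\[
X=\bigoplus_s\HF(Y_s),\qquad \delta=\delta_1+\delta_2+\cdots,
\]
where $\delta_r$ raises $|s|$ by $r$ and $\delta_1$ is the sum of the $2$-handle
maps along the edges. For one crossing this is the surgery exact triangle.
\end{enumerate}

By \eqref{eq:Ys} and (H1), $\HF(Y_s)$ is free over the exterior algebra, with one
\textbf{top generator} for each torsion $\mathrm{Spin}^c$ structure. This is the
unique nonzero homogeneous element of highest degree in that structure. For odd
$s$ there is one, which we call $1$. For even $s$ there are four. Order the two
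preimages of $*$ once and for all, which orders the two copies of $\rp3$ in every
even $Y_s$. Name the top generators $a,b,c,d$ according to whether the degrees on
these copies have signs $++$, $+-$, $-+$, $--$. Then
\[
\HF(Y_s)=W\otimes A_s\quad(s\text{ even}),\qquad
\HF(Y_s)=U_s\quad(s\text{ odd}).
\]

\subsection{The first differential and the spectral sequence}\label{sec:d1}

\begin{lemma}\label{lem:one}
Consider a $1\to1$ edge whose smoothings consist of a single circle, with
variable $x_i$. If it starts at an even state, its map is $a,d\mapsto0$ and
$b,c\mapsto x_i$. If it starts at an odd state, its map is $1\mapsto b+c$ and
$x_i\mapsto0$.
\end{lemma}

\begin{proof}
Restore the crossing. As both smoothings are connected, the diagram consists of
two embedded circles meeting once, so the link is a pair of disjoint projective
lines. Its complement is a torus times $\mathbb R$, so its branched double cover
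$Y$ is a union of two solid tori. In a triad, one of the three orders $|H_1|$ is
the sum of the other two, an infinite group counting as $0$. Hence $|H_1(Y)|=4$,
and $Y$ is a lens space with $\dim\HF(Y)=4$. The other two groups in the exact
triangle have dimensions $4$ and $2$. Therefore the edge map is nonzero.

The cobordism is a single $2$-handle between $Q_0$ and $Q_1$. Its rational second
homology is generated by the sphere in $Q_1$, so its intersection form vanishes.
By (H2), the map has degree $-\frac12$. The elements $a,b,c,d$ have degrees
$\frac12,0,0,-\frac12$, and $1,x_i$ have degrees $\frac12,-\frac12$. So the only
possible matrix entries go from $b,c$ to $x_i$ in the first case, and from $1$ to
$b,c$ in the second.

The cobordism is the double cover of $\rp3\times I$ branched along the saddle.
Its deck transformation exchanges the two copies of $\rp3$ in $Q_0$, and hence
exchanges $b$ and $c$. So the two entries are equal, and both are $1$.
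\end{proof}

\begin{proposition}\label{prop:edges}
In $X$, merges and splits act by $\id_W\otimes m$ and $\id_W\otimes\Delta$ on
even states, and by $m$ and $\Delta$ on odd states. A $1\to1$ edge on the circle
$i$ acts as follows, for $\xi,\eta\in A_s$:
\begin{align*}
&a\otimes\xi,\ d\otimes\xi\mapsto0,\qquad b\otimes\xi,\ c\otimes\xi\mapsto x_i\xi
&&(s\text{ even}),\\
&\xi+x_i\eta\mapsto(b+c)\otimes\xi &&(s\text{ odd}).
\end{align*}
\end{proposition}

\begin{proof}
For each edge, the larger of the two exterior algebras surjects onto the smaller
by a homomorphism $\rho$. For a merge or split, $\rho$ identifies two variables.
For a $1\to1$ edge, it is the projection $U_s\to A_s$ with kernel $x_iA_s$.

Any loop can be moved off the solid torus over the crossing, and then lies in
both ends of the cobordism. Its two classes $x(\gamma)$ are related by $\rho$.
Indeed, linking numbers add mod $2$ under a merge, and a $1\to1$ edge affects
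only the coefficient of $x_i$. By (H2), the edge map intertwines multiplication
by $\lambda$ with multiplication by $\rho(\lambda)$, for every $\lambda$ in the
larger algebra. The stated maps do too, so it suffices to compare them on top
generators.

For a merge or split, the band joins distinct circles of one of the smoothings.
The band and all the disks bounded by that smoothing therefore lie in one disk in
$\rp2$, and the saddle takes place in a ball over this disk. The cover outside
the ball consists of two punctured copies of $\rp3$, or is $S^2\times I$. Thus
$Y_s$ is the connected sum of $Q_{e_s}$ with the double cover of $S^3$ branched
along $L_s$, and the handle is attached to the second summand. Now apply (H1) and
(H3).

For a $1\to1$ edge, the other circles lie in the two disks complementary to the
pair of lines in Lemma \ref{lem:one}. Each contributes a tube, that is, a summand
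$S^1\times S^2$, away from the handle. By (H1), the top generators are mapped as
in that lemma. The generator of $H_1(Q_1)$ can be drawn to miss the new tubes, so
its class is still $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Choose a marked point $M$ on the diagram. For odd $s$, use \eqref{eq:split} to
identify $U_s$ with $\overline V\otimes A_s$ by $\vp\otimes\xi=\xi$ and
$\vm\otimes\xi=x_M\xi$. Then $X=\CKh^{\alpha_{HF}}(m(L))$ as a vector space.
Since $m$ and $\Delta$ commute with $x_M$, the maps $\delta_1$ and $\partial$
agree on merges and splits. On a $1\to1$ edge, put $\kappa=x_M+x_i\in A_s$.
Proposition \ref{prop:edges} becomes
\begin{gather*}
a\otimes\xi,\ d\otimes\xi\mapsto0,\qquad
b\otimes\xi,\ c\otimes\xi\mapsto\vm\otimes\xi+\vp\otimes\kappa\xi,\\
\vp\otimes\xi\mapsto(b+c)\otimes\xi,\qquad
\vm\otimes\xi\mapsto(b+c)\otimes\kappa\xi .
\end{gather*}
Thus $\delta_1=\partial+\sigma$, where $\sigma$ consists of the terms containing
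$\kappa$.

Use the basis $a,b,b+c,d$ of $W$. Give $y\otimes\xi$ at the state $s$ the
\textbf{weight}
\[
2|s|+1\quad\text{if }y\in\{b+c,\ \vp\},\qquad\qquad
2|s|\quad\text{if }y\in\{a,\ b,\ d,\ \vm\}.
\]
Then $\partial$ raises weight by exactly $2$, while $\sigma$ and all $\delta_r$
with $r\ge2$ raise it by at least $3$. Filter $(X,\delta)$ by weight. The
filtration is finite, so its spectral sequence converges to
$H(X,\delta)=\HF(\Sigma_0(\rp3,L))$. The differentials of length less than two
vanish, and the one of length two is $\partial$. Omit the repeated initial page,
so that $(E^1,d_1)=(X,\partial)$. Then $E^2=\Kh^{\alpha_{HF}}(m(L))$.
\end{proof}

\subsection{An example calculation}\label{sec:example}

The $E^2$ page of the filtration by $|s|$ alone is $H(X,\delta_1)$. We show that
it can be smaller than $H(X,\partial)$, so that no change of basis removes
$\sigma$. Let $X'$ be the span of the elements of odd weight. It is a subcomplex
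of $(X,\delta_1)$, and $(X,\partial)\cong X'\oplus X/X'$. So it suffices to find
a diagram for which the connecting map $H(X/X')\to H(X')$ is nonzero.

Four lines in general position cut $\rp2$ into three quadrilaterals and four
triangles. Number the triangles $1,2,3,4$. Any two meet at one crossing, so a
state is a spanning subgraph $G\subset K_4$ recording which triangles are joined,
and the smoothing bounds a regular neighborhood of $G$. The $3$-cycles are
one-sided, and the $4$-cycles surround the quadrilaterals. Put $P$ in a triangle
and orient the link so that $\lk(L,C_P)$ is even. This is possible because
reversing one component changes the parity. Then $G$ is even exactly when it
contains a $3$-cycle.

Call $12,23,34,14$ the sides and $13,24$ the diagonals. Choose the crossings so
that each edge of the cube deletes a side or adds a diagonal. Put $M$ between
triangle $1$ and the quadrilateral $1234$. Write $[G]$ for $1\in A_G$. When there
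are two circles, write $[G]'$ for the sum of their variables. Set
\[
z=[K_4-12]+[K_4-34]+\sum_{3\text{-cycles }G}[G],\qquad
w=[12]+[23]+[34]+[14].
\]
The merges out of $z$ cancel in pairs. The $1\to1$ edges out of $z$ reach the
graph $\{14,23,13,24\}$ twice, and reach once each of the eight graphs made of a
side and a diagonal. The merges out of $w$ also reach these eight graphs once
each, and the splits out of $w$ sum to zero. So $u=b\otimes z+\vm\otimes w$
satisfies $\partial u=0$. Among these $1\to1$ edges, $\kappa$ is nonzero only on
the two leaving the $3$-cycle $234$. Hence
\[
\delta_1u=\vp\otimes\bigl([23,24]'+[34,24]'\bigr).
\]

Define a functional on the $\vp$-part of $X'$ by adding the coefficient of
$x_1x_2$ at the edgeless graph to the coefficients of
\[
[12,13]',\quad[12,24]',\quad[23,24]',\quad[14,13]',\quad
[12,34,13,24]',\quad[14,23,13,24]'.
\]
It takes the value $1$ on $\delta_1u$. To see that it vanishes on boundaries in
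$X'$, note that the only odd states mapping to these graphs are the four single
sides and the eight trees with two sides and a diagonal. Each tree maps to none
or two of the six listed generators. At a single side, take a linear form in
$A_G$ with coefficient $\lambda_j$ on the circle around vertex $j$. For the side
$12$ it contributes $\lambda_1+\lambda_3+\lambda_4$, which is zero by the
definition of $A_G$. For $23$, $34$, $14$ it contributes $2\lambda_1$, $0$,
$2\lambda_2$, which are also zero. So the connecting map is nonzero on the class
of $u$, and
\[
\dim H(X,\delta_1)<\dim\Kh^{\alpha_{HF}}(m(L)).
\]

\end{document}
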